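\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\e{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Glim}{\Gamma\hbox{-}\lim_{\e\to0}}

\title{A short proof of dimension reduction\\ for fractional Sobolev seminorms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braides, Pinamonti and Solci computed the $\Gamma$-limits of squared $H^s$ seminorms on thin films $\omega\times(0,\e)$. They found a fractional energy at scale $\e^2$ for $s<\frac12$, and a Dirichlet integral at scales $\e^2|\log\e|$ and $\e^{3-2s}$ for $s=\frac12$ and $s>\frac12$, respectively. We give one elementary proof for all these regimes, which allows $s=s_\e$ to tend to any point of $[0,1]$ at any rate. Compactness follows by inserting a midpoint between two interacting points, and the lower bound by exchanging their heights. We use no discretization, no slicing, and no compactness or limit theorem for nonlocal energies. The argument yields strong $L^2$ compactness up to the boundary in every regime.

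{\bf Keywords:} thin films, Gagliardo seminorm, $\Gamma$-convergence, dimension reduction, Poincar\'e inequality.

{\bf MSC codes:} 49J45, 46E35, 74K35
\end{abstract}

\section{Introduction}
A variational problem on a thin film $\Omega_\e=\omega\times(0,\e)\subset\R^d$ can often be replaced, for small $\e$, by a problem on the cross-section $\omega$. For energies depending on the gradient, this is a classical application of $\Gamma$-convergence \cite{LDR,BFF,GCB}. One works with the scaled function
\begin{equation}\label{scaled}
v(x',x_d)=u(x',\e x_d),\qquad (x',x_d)\in\Omega=\omega\times(0,1).
\end{equation}
The Dirichlet integral of $u$ then splits into a planar and a vertical term with different powers of $\e$, and both compactness and the lower bound can be read from this splitting.

The situation is richer for the squared Gagliardo seminorm
$$
\lfloor u\rfloor_s^2(\Omega_\e)=\int_{\Omega_\e}\int_{\Omega_\e}\frac{|u(x)-u(y)|^2}{|x-y|^{d+2s}}\,dx\,dy,\qquad 0<s<1,
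$$
since the film is $d$-dimensional at distances below $\e$ and $(d-1)$-dimensional at distances above $\e$. After the first results in \cite{BS,BPS0}, Braides, Pinamonti and Solci \cite{BPS} determined the reduced energies for all $s$. A similar transition at $s=1/2$ occurs for the spectral gap of the Dirichlet fractional Laplacian on thin rectangles \cite{DK,Chen}. Convolution energies on thin films are studied in \cite{AT}.

The purpose of this paper is to give a short, self-contained proof of the main theorem of \cite{BPS}, in the following form. Here $\sigma_k$ is the measure of the unit sphere of $\R^k$.

\medskip
\noindent{\bf Dimension Reduction (Theorems \ref{comp} and \ref{main}, and Section \ref{regimes}).}
{\em Let $\omega\subset\R^{d-1}$ be a bounded connected open set with Lipschitz boundary, and let $s=s_\e\in(0,1)$ tend to $s_0$.

\smallskip
{\bf 1. Low integrability.} If $s_0\in[0,1/2)$, then
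\begin{equation}\label{low}
\Glim\frac1{\e^2}\lfloor u\rfloor_s^2(\Omega_\e)=\int_\omega\int_\omega\frac{|u(x')-u(y')|^2}{|x'-y'|^{d+2s_0}}\,dx'dy'=\lfloor u\rfloor^2_{s_0+\frac12}(\omega).
\end{equation}

{\bf 2. Critical exponent.} If $s=1/2$, then
\begin{equation}\label{crit}
\Glim\frac1{\e^2|\log\e|}\lfloor u\rfloor_{1/2}^2(\Omega_\e)=\frac{\sigma_{d-1}}{d-1}\int_\omega|\nabla'u|^2dx'.
\end{equation}

{\bf 3. High integrability.} If $s_0\in(1/2,1]$, then
\begin{equation}\label{high}
\Glim\frac{1-s}{\e^{3-2s}}\lfloor u\rfloor_s^2(\Omega_\e)=K_{s_0,d}\int_\omega|\nabla'u|^2dx',
\end{equation}
where
$$
K_{s,d}=\frac1{(3-2s)(d-1)}\int_{\R^{d-1}}\frac{|\xi|^2}{(1+|\xi|^2)^{\frac d2+s}}\,d\xi,\qquad K_{1,d}=\frac{\sigma_d}{2d}.
$$
In each case, if the normalized energies of $u_\e$ are bounded, then a subsequence of the scaled functions $v_\e$ converges strongly in $L^2(\Omega)$, after subtracting constants, to a function of $x'$ alone. The $\Gamma$-limits hold for the strong $L^2$, the weak $L^2$, and the $L^1_{\rm loc}$ convergence of $v_\e$.}

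\medskip
These limits are Theorems 4.13, 4.7, 4.4 and 4.3 of \cite{BPS}.\footnote{The constant in \eqref{crit} is that of \cite[Theorem 4.7]{BPS}. The summary in the introduction of \cite{BPS} has an extra factor $1/2$.} The compactness theorems of that paper give convergence in $L^1_{\rm loc}$ or weakly in $L^2$, so the statement above is somewhat stronger.

In \cite{BPS} the regimes are treated one at a time. For $s_0>1/2$, functions are discretized on rotated lattices, interpolated, averaged over the manifold of orthonormal frames, and compared with the original functions through a fractional Poincar\'e inequality. For $s_0<1$ the sharp lower bound requires a second, weighted discretization, which is then adapted to $s=1/2$. For $s_0<1/2$, compactness relies on a slicing lemma.

We normalize the energy by a single quantity $\lambda_\e$, whose relation to the kernel comes from one integration by parts (Lemma \ref{moments}). Two observations then replace the constructions above.

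\smallskip
i) {\em Midpoints.} An interaction of range $2r$ is controlled by two interactions of range $r$ through the midpoint. If $r\ge\e$, the height of the midpoint can be chosen freely, which saves a factor $2$. This gives a Poincar\'e inequality with the optimal scaling for all $s$, and hence compactness.

\smallskip
ii) {\em Exchange of heights.} The kernel is unchanged if $x_d$ and $y_d$ are exchanged while $x'$ and $y'$ stay fixed. When the energy is expanded around a function of $x'$, this symmetry removes the vertical increments from the linear term. The remaining planar increments are small after mollification.

\smallskip
\noindent Neither step depends on the regime. The cases $s_0<1/2$ and $s_0\ge1/2$ are separated only when we compute the energy of a fixed smooth function.

These ideas have precedents. On a fixed domain, a doubling inequality for increments underlies the compactness theorem of Bourgain, Brezis and Mironescu \cite{BBM}; see also Ponce \cite{PonceP}. Observation i) is a thin-film version of that device, and the factor $\min\{r,\e\}$ it produces agrees with the scaling found by Ansini and Tribuzio \cite{AT} for kernels of range $r$. The use of mollification and Jensen's inequality for lower bounds goes back to an argument of Stein reported in \cite{Brezis}, and appears in \cite{Ponce} and \cite[Theorem 3.3]{BPS}. The symmetry in the two heights is also used in the proof of \cite[Theorem 4.4]{BPS}, to define the weighted averages that are then discretized.

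\medskip
Section \ref{notation} fixes the notation, and Section \ref{dr} proves the theorem. Section \ref{vertical} is a complement, in which the same tools give the other $\Gamma$-limit of \cite{BPS}, at scale $\e^{1-2s}$. The constants are evaluated in the Appendix.

\section{Notation and preliminaries}\label{notation}
Throughout, $d\ge2$, the set $\omega$ is as above, $\e\in(0,1/2)$ tends to $0$ along an arbitrary sequence, and $s=s_\e\in(0,1)$ tends to $s_0\in[0,1]$. We write $x=(x',x_d)$, denote by $\nabla'$ the gradient in $x'$, and set $A_\e=A\times(0,\e)$ for $A\subset\R^{d-1}$. Balls $B_R$ are taken in $\R^{d-1}$. The functions $u,v$, and likewise $u_\e,v_\e$, are always related by \eqref{scaled}. A function of $x'$ is identified with its extension independent of $x_d$. Energies are $+\infty$ outside their natural domains.

Generic constants $C$, and those implied by $O(\cdot)$, never depend on $\e$ or $s$. We write $O_R(\cdot)$ when they may depend on a radius $R$. As in \cite{BPS}, we set
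$$
C_{s,d}=\int_{\R^{d-1}}\frac{d\xi}{(1+|\xi|^2)^{\frac d2+s}},
$$
which is a continuous function of $s\in[0,1]$. We check in the Appendix that
\begin{equation}\label{constants}
C_{\frac12,d}=\frac{\sigma_{d-1}}{d-1},\qquad C_{1,d}=\frac{\sigma_d}{2d},\qquad K_{s,d}=\frac{C_{s,d}}{(2s-1)(3-2s)}\quad\hbox{for }\tfrac12<s\le1.
\end{equation}

From the theory of fractional Sobolev spaces we need only density: for $0<\theta\le1$, the restrictions of functions in $C_c^\infty(\R^{d-1})$ are dense in $H^\theta(\omega)$. See \cite[Theorems 2.4 and 5.4]{DPV} for $\theta<1$; the case $\theta=1$ is classical.

\section{The dimension-reduction limit}\label{dr}

\subsection{One scaling for all regimes}
We define
\begin{equation}\label{lambda}
\lambda_\e=\int_0^\e\!\int_0^\e\!\int_{|t-\tau|}^1\frac{dr}{r^{2s}}\,dt\,d\tau=
\begin{cases}
\displaystyle\frac1{2s-1}\Big(\frac{\e^{3-2s}}{(1-s)(3-2s)}-\e^2\Big)&\hbox{if }s\ne\frac12,\\[3mm]
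\e^2\big(|\log\e|+\frac32\big)&\hbox{if }s=\frac12.
\end{cases}
\end{equation}
For every $t\in(0,\e)$, the set $\{\tau\in(0,\e):|t-\tau|<r\}$ has length between $\min\{r,\e\}$ and $2\min\{r,\e\}$. Therefore
\begin{equation}\label{ell}
\ell_\e\le\int_0^\e\!\int_{|t-\tau|}^1\frac{dr}{r^{2s}}\,d\tau\le2\ell_\e,\qquad\hbox{where }\ \ell_\e=\int_0^1\frac{\min\{r,\e\}}{r^{2s}}\,dr,
\end{equation}
and consequently
\begin{equation}\label{size}
\frac{\e^2}2\le\e^2\int_\e^1\frac{dr}{r^{2s}}\le\e\ell_\e\le\lambda_\e\le2\e\ell_\e.
\end{equation}

\begin{lemma}[Second moments of the kernel]\label{moments}
Let $R>0$, let $a,x'\in\R^{d-1}$, and let $A\subset\R^{d-1}$ be bounded and open. Then
\begin{gather}
\int_0^\e\int_{B_R(x')\times(0,\e)}\frac{|a\cdot(x'-y')|^2}{|x-y|^{d+2s}}\,dy\,dx_d=|a|^2\big(C_{s,d}\lambda_\e+O_R(\e^2)\big),\label{mom1}\\
\sup_{x\in A_\e}\int_{A_\e}\frac{|x'-y'|^2}{|x-y|^{d+2s}}\,dy\le C\,\frac{\lambda_\e}\e,\label{mom2}
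\end{gather}
with $C$ depending only on $d$ and $A$.
\end{lemma}

\begin{proof}
For $0<z\le1$ let $k(\xi,z)=(|\xi|^2+z^2)^{-\frac d2-s}$ and $m_R(z)=\int_{B_R}\xi_1^2\,k(\xi,z)\,d\xi$. We have $\xi_1\partial_zk=z\,\partial_{\xi_1}k$ and $|\xi_1\partial_{\xi_1}k|\le(d+2)|\xi|^{-d-2s}$. Extending the integral to $\R^{d-1}$ and integrating by parts, we get
\begin{equation}\label{parts}
m_R'(z)=z\int_{B_R}\xi_1\partial_{\xi_1}k\,d\xi=-z\int_{\R^{d-1}}k\,d\xi+O_R(1)=-\frac{C_{s,d}}{z^{2s}}+O_R(1).
\end{equation}
Since $m_R(1)=O_R(1)$, it follows that
$$
m_R(z)=C_{s,d}\int_z^1\frac{dr}{r^{2s}}+O_R(1).
$$
By rotation invariance, the left-hand side of \eqref{mom1} equals $|a|^2\int_0^\e\int_0^\e m_R(|t-\tau|)\,dt\,d\tau$, which proves \eqref{mom1}. The integral in \eqref{mom2} is at most $(d-1)\int_0^\e m_R(|x_d-\tau|)\,d\tau$ with $R=\operatorname{diam}A$. By \eqref{ell} and \eqref{size}, this is at most $C(\ell_\e+\e)\le C\lambda_\e/\e$.
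\end{proof}

For a bounded open set $A\subset\R^{d-1}$ we now put
$$
F_\e(u;A)=\frac{\lfloor u\rfloor_s^2(A_\e)}{\lambda_\e},\qquad
F(u;A)=\begin{cases}
(1-2s_0)\lfloor u\rfloor^2_{s_0+\frac12}(A)&\hbox{if }s_0<\frac12,\\[2mm]
\displaystyle C_{s_0,d}\int_A|\nabla'u|^2dx'&\hbox{if }s_0\ge\frac12,
\end{cases}
$$
and we omit $A$ when $A=\omega$. The functional $F$ is $+\infty$ on functions that depend on $x_d$ or are not in $L^2$.

\subsection{Strong compactness}
Let $Q=(0,1)^{d-1}$, and divide it into equal open cubes $q$ of side $1/N$. We denote by $P_Nv$ the function that is equal, on each column $q\times(0,1)$, to the mean of $v$ on that column.

\begin{lemma}[Poincar\'e inequality on columns]\label{poincare}
There is $C$, depending only on $d$, such that for all $u\in H^s(Q_\e)$ and all integers $1\le N\le\frac1{2\e}$
\begin{equation}\label{poi}
\|v-P_Nv\|^2_{L^2(Q\times(0,1))}\le\frac CN\,F_\e(u;Q).
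\end{equation}
\end{lemma}

\begin{proof}
With $|\cdot|_\infty$ the maximum norm of $\R^d$, set
$$
D(r)=\iint_{\{x,y\in Q_\e:\ |x-y|_\infty<r\}}|u(x)-u(y)|^2dx\,dy,\qquad M(r)=\frac{D(r)}{r^{d+1}\min\{r,\e\}}.
$$

{\bf Step 1.} {\em Midpoints.} We claim that
\begin{equation}\label{doubling}
D(2r)\le2^{d+2}D(r)\quad\hbox{for }r>0,\qquad D(2r)\le2^{d+1}D(r)\quad\hbox{for }r\ge\e.
\end{equation}
In the integral $D(2r)$ we use
$$
|u(x)-u(y)|^2\le2|u(x)-u(z)|^2+2|u(y)-u(z)|^2.
$$
Take first $z=\frac{x+y}2\in Q_\e$. The two terms have the same integral, $|x-z|_\infty<r$, and $dy=2^ddz$ for fixed $x$. This gives the first inequality. If $r\ge\e$, take instead $z=(\frac{x'+y'}2,t)$ and average over $t\in(0,\e)$. We still have $|x-z|_\infty<r$. The integration in $y_d$ cancels the factor $1/\e$ of the average, and $dy'dt=2^{d-1}dz$. This gives the second inequality.

\smallskip
{\bf Step 2.} {\em Summation over the scales.} By \eqref{doubling}, $M(2^j\e)$ is nonincreasing in $j\in\mathbb Z$. Since $D$ is nondecreasing, we also have $M(r)\le2^{d+2}M(\rho)$ whenever $r\le\rho\le2r$. Rounding $R$ up and $r$ down to numbers of the form $2^j\e$, we obtain
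$$
M(R)\le4^{d+2}M(r)\qquad\hbox{for all }0<r\le R.
$$
Hence, by Fubini's theorem and the equivalence of norms in $\R^d$,
\begin{equation}\label{layer}
M(R)\int_0^R\frac{\min\{r,\e\}}{r^{2s}}\,dr\le4^{d+2}\int_0^\infty\frac{D(r)}{r^{d+1+2s}}\,dr\le C\lfloor u\rfloor_s^2(Q_\e).
\end{equation}
Choose $R=1/N\in[2\e,1]$. The integrand on the left is at least $\e R^{-2s}$ on $(R/2,R)$ and at most $\e R^{-2s}$ on $(R,1)$. Its integral over $(0,R)$ is therefore at least $R\ell_\e/3\ge R\lambda_\e/(6\e)$, and \eqref{layer} gives
$$
D(R)\le CR^d\e^2F_\e(u;Q).
$$

{\bf Step 3.} {\em Averages on columns.} Each set $q\times(0,\e)$ has measure $R^{d-1}\e$, and any two of its points satisfy $|x-y|_\infty<R$. By Jensen's inequality on each of these sets and the scaling \eqref{scaled}, the left-hand side of \eqref{poi} is at most $D(R)/(R^{d-1}\e^2)\le CR\,F_\e(u;Q)$.
\end{proof}

\begin{theorem}[Compactness]\label{comp}
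If $\sup_\e F_\e(u_\e)<+\infty$, then there are constants $c_\e$ and $u\in L^2(\omega)$ such that $v_\e-c_\e\to u$ strongly in $L^2(\Omega)$ along a subsequence.
\end{theorem}

\begin{proof}
Suppose first that $\omega=Q$, and subtract from $v_\e$ its mean. By \eqref{poi} with $N=1$, a subsequence converges weakly in $L^2$ to some $v$. For fixed $N$ we have $P_Nv_\e\to P_Nv$ strongly, since $P_N$ has finite rank. Thus \eqref{poi} gives first $\|v-P_Nv\|_{L^2}\le CN^{-1/2}$, by weak lower semicontinuity, and then $\limsup_\e\|v_\e-v\|_{L^2}\le CN^{-1/2}$. So the convergence is strong, and $v=\lim_NP_Nv$ does not depend on $x_d$.

In general, flattening the boundary locally, we write $\omega$ as a finite union of open sets $A^i=\Psi_i(Q)$ with $\Psi_i$ bi-Lipschitz. Composition with $(x',x_d)\mapsto(\Psi_i(x'),x_d)$ changes seminorms and $L^2$ norms by factors bounded independently of $\e$ and $s$. Hence, along a subsequence, there are constants $c_\e^i$ such that $v_\e-c_\e^i$ converges in $L^2(A^i\times(0,1))$ to a function of $x'$. The difference $c_\e^i-c_\e^j$ converges if $A^i\cap A^j\ne\emptyset$, and then for all $i,j$ because $\omega$ is connected. We can take $c_\e=c_\e^1$.
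\end{proof}

\subsection{Computation of the $\Gamma$-limit}

\begin{lemma}[Limit on smooth functions]\label{smooth}
If $w\in C_c^\infty(\R^{d-1})$ and $A\subset\R^{d-1}$ is bounded and open, then $F_\e(w;A)\to F(w;A)$.
\end{lemma}

\begin{proof}
$\bullet$ Case $s_0<1/2$. Scaling the heights, we have
$$
F_\e(w;A)=\frac{\e^2}{\lambda_\e}\iint_{(A\times(0,1))^2}\frac{|w(x')-w(y')|^2}{(|x'-y'|^2+\e^2|x_d-y_d|^2)^{\frac d2+s}}\,dx\,dy,
$$
and $\e^2/\lambda_\e\to1-2s_0$ by \eqref{lambda}. Fix $s_1\in(s_0,1/2)$. For small $\e$ the integrand is bounded by the integrable function $C|x'-y'|^{2-d-2s_1}$, and dominated convergence applies.

\smallskip
$\bullet$ Case $s_0\ge1/2$. Now $\e^2/\lambda_\e\to0$, by \eqref{size} and Fatou's lemma. We have $F_\e(w;A)=\int_Ag_\e\,dx'$, where
$$
g_\e(x')=\frac1{\lambda_\e}\int_0^\e\int_{A_\e}\frac{|w(x')-w(y')|^2}{|x-y|^{d+2s}}\,dy\,dx_d
$$
is uniformly bounded by \eqref{mom2}. Let $B_R(x')\subset A$. The points with $y'\notin B_R(x')$ contribute $O_R(\e^2/\lambda_\e)$ to $g_\e(x')$. For the others,
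$$
|w(x')-w(y')|^2=|\nabla'w(x')\cdot(x'-y')|^2+O(R\,|x'-y'|^2).
$$
Lemma \ref{moments} then gives $g_\e(x')=C_{s,d}|\nabla'w(x')|^2+O(R)+O_R(\e^2/\lambda_\e)$. Letting $\e\to0$ and then $R\to0$, we see that $g_\e\to C_{s_0,d}|\nabla'w|^2$ pointwise in $A$. We conclude by dominated convergence.
\end{proof}

\begin{theorem}[Gamma-limit in all regimes]\label{main}
Let $s_\e\to s_0\in[0,1]$.

{\rm(i)} If $v_\e\to v\in L^1_{\rm loc}(\Omega)$ in the sense of distributions, then $\liminf_\e F_\e(u_\e)\ge F(v)$.

{\rm(ii)} If $F(u)<+\infty$, there are $u_\e$ such that $v_\e\to u$ strongly in $L^2(\Omega)$ and $F_\e(u_\e)\to F(u)$.

\noindent In particular, $F_\e$ $\Gamma$-converges to $F$ for the strong $L^2$, the weak $L^2$, and the $L^1_{\rm loc}$ convergence of the scaled functions.
\end{theorem}

\begin{proof}
{\em Lower bound.} Passing to a subsequence, we may assume that $F_\e(u_\e)$ is bounded and converges to its lower limit. By Theorem \ref{comp}, we may also assume that $v_\e-c_\e$ converges in $L^2(\Omega)$ to a function of $x'$. The constants $c_\e$ converge, because $v_\e$ converges in distributions. Hence $v=u(x')$ with $u\in L^2(\omega)$, and $v_\e\to u$ in $L^2(\Omega)$.

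Fix an open set $A\Subset\omega$ and a standard mollifier $\varphi_\delta$ on $\R^{d-1}$ supported in $B_\delta$, with $\delta<\operatorname{dist}(A,\partial\omega)$. Extending functions by zero and convolving in $x'$ only, we set
$$
w=u*\varphi_\delta,\qquad h_\e=(u_\e-u)*\varphi_\delta.
$$
By Jensen's inequality and the translation invariance of the kernel,
\begin{equation}\label{jensen}
F_\e(u_\e)\ge F_\e(u_\e*\varphi_\delta;A)=F_\e(w+h_\e;A).
\end{equation}
For almost every $t\in(0,\e)$, the function $h_\e(\cdot,t)$ is Lipschitz with constant at most $L_\e(t)=\|\nabla'\varphi_\delta\|_\infty\|u_\e(\cdot,t)-u\|_{L^1(\omega)}$, and
\begin{equation}\label{small}
\frac1\e\int_0^\e L_\e(t)\,dt=\|\nabla'\varphi_\delta\|_\infty\|v_\e-u\|_{L^1(\Omega)}\to0.
\end{equation}

We now exchange the heights. For $x,y\in A_\e$ let
$$
a=w(x')-w(y'),\quad b=h_\e(x',x_d)-h_\e(y',y_d),\quad b^*=h_\e(x',y_d)-h_\e(y',x_d).
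$$
The exchange of $x_d$ and $y_d$ preserves $A_\e\times A_\e$, $|x-y|$ and $a$, and turns $b$ into $b^*$. So the numerator $(a+b)^2$ in $F_\e(w+h_\e;A)$ can be replaced by its average with $(a+b^*)^2$. Moreover,
$$
b+b^*=\big(h_\e(x',x_d)-h_\e(y',x_d)\big)+\big(h_\e(x',y_d)-h_\e(y',y_d)\big)
$$
contains only planar increments. Therefore
$$
\frac{(a+b)^2+(a+b^*)^2}2\ge a^2+a(b+b^*)\ge a^2-\Lip(w)\big(L_\e(x_d)+L_\e(y_d)\big)|x'-y'|^2.
$$
We divide by $\lambda_\e|x-y|^{d+2s}$, integrate, and use \eqref{mom2} to obtain
$$
F_\e(w+h_\e;A)\ge F_\e(w;A)-C\Lip(w)\,\frac1\e\int_0^\e L_\e(t)\,dt.
$$
By \eqref{jensen}, \eqref{small} and Lemma \ref{smooth}, it follows that
$$
\liminf_{\e\to0}F_\e(u_\e)\ge F(u*\varphi_\delta;A).
$$
The functional $F(\cdot;A)$ is lower semicontinuous in $L^2(A)$. Letting $\delta\to0$ and then $A\uparrow\omega$ proves (i).

\smallskip
{\em Upper bound.} If $u$ is the restriction of a function in $C_c^\infty(\R^{d-1})$, take $u_\e=u$ and apply Lemma \ref{smooth}. Such functions are dense in the domain of $F$, which is $H^\theta(\omega)$ with $\theta=\min\{s_0+\frac12,1\}$, and $F$ is continuous on this space. A diagonal argument gives (ii).
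\end{proof}

\subsection{The three regimes}\label{regimes}
We read from \eqref{lambda} that
$$
\frac{\lambda_\e}{\e^2}\to\frac1{1-2s_0},\qquad\frac{\lambda_\e}{\e^2|\log\e|}\to1,\qquad\frac{(1-s)\lambda_\e}{\e^{3-2s}}\to\frac1{(2s_0-1)(3-2s_0)}
$$
in the cases $s_0<1/2$, $s=1/2$ and $s_0>1/2$, respectively. Each of the energies in \eqref{low}--\eqref{high} is thus $F_\e$ times a factor with a finite positive limit. Theorems \ref{comp} and \ref{main}, together with \eqref{constants}, give the theorem stated in the Introduction. \qed

\begin{remark}[Exponents tending to $1/2$]\rm
Theorem \ref{main} also covers $s_\e\to1/2$ at an arbitrary rate, a case mentioned without proof in \cite[Remark 4.8]{BPS}. The scaling is \eqref{lambda}, and the limit is always the right-hand side of \eqref{crit}.
\end{remark}

\section{The limit in the thin direction}\label{vertical}
Estimate \eqref{mom2} and mollification also give \cite[Theorem 3.3]{BPS}. Step 1 below follows the computation in that paper. By mollifying in all the variables, we need it only for a fixed smooth function.

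For $U=A\times I$, with $A\subset\R^{d-1}$ open and $I$ an open interval, set
\begin{align*}
E_\e(v;U)&=\frac{1-s}{\e^{1-2s}}\lfloor u\rfloor_s^2(A\times\e I),\\
V_s(v;U)&=(1-s)\int_A\int_I\int_I\frac{|v(x',t)-v(x',\tau)|^2}{|t-\tau|^{1+2s}}\,dt\,d\tau\,dx'\qquad(0\le s<1),
\end{align*}
and $V_1(v;U)=\int_U|\partial v/\partial x_d|^2dx$.

\begin{theorem}[Gamma-limit in the thin direction]\label{vert}
Let $s_\e\to s_0\in[0,1]$. Then $E_\e(\cdot;\Omega)$ $\Gamma$-converges to $C_{s_0,d}V_{s_0}(\cdot;\Omega)$ for the weak and for the strong convergence, both in $L^2_{\rm loc}(\Omega)$ and in $L^2(\Omega)$.
\end{theorem}

\begin{proof}
{\bf Step 1.} {\em Smooth functions.} We claim that, for $w\in C_c^\infty(\R^d)$ and $U=A\times I\subset\Omega$,
\begin{equation}\label{vsmooth}
E_\e(w;U)\le C\Lip(w)^2,\qquad E_\e(w;U)\to C_{s_0,d}V_{s_0}(w;U).
\end{equation}
Write $E_\e(w;U)$ in the scaled heights $t,\tau\in I$, and replace $w(y',\tau)$ by $w(x',\tau)$ in the numerator. By Minkowski's inequality and \eqref{mom2}, the square root of the energy changes by at most
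$$
C\Lip(w)\big((1-s)\e^{2s-1}\lambda_\e\big)^{1/2}\le C\Lip(w)\sqrt\e,
$$
where we used \eqref{size} and $\ell_\e\le\frac{\e^{2-2s}}{2-2s}+\e^{1-2s}$. The substitution $y'=x'+\e|t-\tau|\xi$ turns the new integral into $V_s(w;U)$ with the additional weight
$$
\int_{\{\xi:\ x'+\e|t-\tau|\xi\in A\}}\frac{d\xi}{(1+|\xi|^2)^{\frac d2+s}}.
$$
This weight is bounded, and for each $x'\in A$ it tends to $C_{s_0,d}$ uniformly in $t,\tau$. Finally, $V_s$ integrates the squared difference quotients of $w(x',\cdot)$, with increment $z=\tau-t$, against $(1-s)|z|^{1-2s}dz$. These are probability measures on $(-1,1)$. Their densities converge in $L^1$ if $s_0<1$, and they concentrate at $0$ if $s_0=1$. This proves \eqref{vsmooth}, by dominated convergence in $x'$ and $t$.

\smallskip
{\bf Step 2.} {\em Lower bound.} Let $v_\e\weak v$ in $L^2_{\rm loc}(\Omega)$, and let $U\Subset U'\Subset\Omega$. For a mollifier $\psi_\delta$ on $\R^d$ with $\delta$ small, set $w_\e=(\chi_{U'}v_\e)*\psi_\delta$ and $w=(\chi_{U'}v)*\psi_\delta$. The gradients $\nabla w_\e$ are equi-Lipschitz, are supported in a fixed compact set, and converge pointwise to $\nabla w$. Hence $\Lip(w_\e-w)\to0$. By the inequalities of Jensen and Minkowski and by \eqref{vsmooth},
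$$
E_\e(v_\e;\Omega)^{1/2}\ge E_\e(w_\e;U)^{1/2}\ge E_\e(w;U)^{1/2}-C\Lip(w_\e-w).
$$
Thus $\liminf_\e E_\e(v_\e;\Omega)\ge C_{s_0,d}V_{s_0}(w;U)$. We let $\delta\to0$, using lower semicontinuity in $L^2(U)$, and then $U\uparrow\Omega$.

\smallskip
{\bf Step 3.} {\em Upper bound.} For $A\Subset\omega$ and $0<\theta<1$, the function
$$
\widetilde v(x)=\chi_A(x')\,v\big(x',\tfrac12+\theta(x_d-\tfrac12)\big)
$$
is defined on the slab $S=\{|x_d-\frac12|<\frac1{2\theta}\}\supset\overline\Omega$. For small $\delta$, the function $\widetilde v*\psi_\delta$ is smooth near $\overline\Omega$, and
$$
V_{s_0}(\widetilde v*\psi_\delta;\Omega)\le V_{s_0}(\widetilde v;S)\le\theta^{2s_0-1}V_{s_0}(v;\Omega).
$$
As $\delta\to0$, $\theta\to1$ and $A\uparrow\omega$, in this order, these functions converge to $v$ in $L^2_{\rm loc}(\Omega)$, and in $L^2(\Omega)$ if $v\in L^2(\Omega)$. We conclude by \eqref{vsmooth} and a diagonal argument.
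\end{proof}

\section{Concluding remarks}
Theorems \ref{vert} and \ref{main} provide the two terms of the $\Gamma$-expansions in \cite[Section 5]{BPS}. Indeed, $V_{s_0}$ vanishes exactly on the functions independent of $x_d$. On these functions the $\Gamma$-limit is zero at every scale much larger than $\lambda_\e$, by Lemma \ref{smooth} and density in $L^2(\omega)$.

The case $N=1$ of Lemma \ref{poincare} reads
$$
\min_{c\in\R}\int_{Q_\e}|u-c|^2dx\le C\,\frac\e{\lambda_\e}\lfloor u\rfloor_s^2(Q_\e).
$$
Testing with $u=x_1$ and using \eqref{mom2} shows that the factor $\e/\lambda_\e$ is optimal, up to a dimensional constant, for all $s\in(0,1)$ and $\e\in(0,1/2)$. The three scalings thus describe the best Poincar\'e constant of a thin box.

We have not considered the variants for unbounded $\omega$ and for exponents $p\ne2$ that are outlined in \cite{BPS}.

\section{Appendix}
We verify \eqref{constants}. Polar coordinates with $|\xi|=\tan\vartheta$ give
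$$
C_{s,d}=\sigma_{d-1}\int_0^{\pi/2}\sin^{d-2}\vartheta\,\cos^{2s}\vartheta\,d\vartheta=\frac12\int_{S^{d-1}}|\nu_d|^{2s}\,d\mathcal H^{d-1}(\nu).
$$
The first expression equals $\sigma_{d-1}/(d-1)$ for $s=1/2$, and the second equals $\sigma_d/(2d)$ for $s=1$.

If $s>1/2$, the computation \eqref{parts} holds with $R=\infty$ and no error term. By scaling, $m_\infty(z)=z^{1-2s}m_\infty(1)$, so that $(2s-1)m_\infty(1)=C_{s,d}$. Since $K_{s,d}=m_\infty(1)/(3-2s)$ by symmetry, the last identity in \eqref{constants} follows.

\end{document}
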